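\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Irregularity of $\varepsilon$-klt Del Pezzo Surfaces]
{A Short Proof of the Irregularity Bound for Geometrically Integral
$\varepsilon$-klt Del Pezzo Surfaces}
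\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{del Pezzo surfaces, irregularity, imperfect fields, conic bundles,
BAB conjecture}

\begin{abstract}
Bhutani and Das showed that a geometrically integral $\varepsilon$-klt del Pezzo
surface over a field of characteristic $2$, $3$ or $5$ has irregularity at most
$1+1/\varepsilon$. We give a short proof of the stronger bound
$\max\{1,1/\varepsilon\}$. It treats generically smooth and wild conic bundles
together, and rests on the splitting of vector bundles on the projective line.
\end{abstract}
\maketitle

\section{Introduction}

According to the Borisov--Alexeev--Borisov (BAB) conjecture, a Fano variety is
confined to finitely many families once its dimension is fixed and its log
discrepancies are kept away from zero. Over algebraically closed fields this is
a theorem of Alexeev for surfaces \cite{Ale,AM}, and of Birkar in
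characteristic zero \cite{Bir}.

Over an imperfect field one must also control the irregularity
$q(X)=h^1(X,\cO_X)$, which is positive in examples of Schr\"oer, Maddock and
Tanaka \cite{Sch,Mad,TanPath}. For klt del Pezzo surfaces it vanishes in
characteristic $p>5$, by Bernasconi--Tanaka \cite{BT}. In the geometrically
integral case, Bernasconi--Martin bounded it for canonical del Pezzo surfaces,
and left open a bound for $\varepsilon$-klt ones when $p\leq5$ \cite{BM}.

Two approaches to this problem have since appeared. Bhutani--Das proved
$q(X)\leq1+1/\varepsilon$ \cite[Theorem~A]{BD} by estimating $K_Z^2$ from both
sides on a conic bundle $Z$ birational to $X$. Their upper estimate comes from
the discriminant if the generic conic is smooth, and from a study of absolute
differentials and $p$-Fermat hypersurfaces if it is not.
Bhutani--Tanaka--Waldron \cite{BTW} construct a very ample divisor $H$ of
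bounded degree on the minimal resolution, and deduce $q(X)\leq1+8H^2$ from a
vanishing theorem proved with inseparable torsors. Their constant is not
explicit, but they also cover geometrically non-reduced surfaces over fields of
bounded $p$-degree. We prove the following sharper form of the theorem of
Bhutani--Das by a more elementary argument.

\begin{headthm}\label{thm:main}
Fix $\varepsilon>0$. Every geometrically integral $\varepsilon$-lc del Pezzo
surface $X$ over a field of characteristic $p>0$ satisfies
$$
q(X)\leq\max\Bigl\{1,\frac1\varepsilon\Bigr\}.
$$
In particular, $q(X)\leq1+1/\varepsilon$ if $X$ is $\varepsilon$-klt.
\end{headthm}

An example in Section~\ref{sec:proof} shows that in characteristic $2$ this is
optimal up to a factor of $2$.

\medskip
\noindent\textbf{Strategy of the proof.}
As in \cite{BT,BM,BD}, we run an MMP on the minimal resolution of $X$. If the
result $Z$ is a regular del Pezzo surface, we quote Bernasconi--Martin, just as
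\cite{BD} does. Otherwise $Z$ is a conic bundle over a regular curve $B$, and we
must bound the genus $g$ of $B$.

The key point is that \emph{$-K_{Z/B}$ is not ample}. To see this, we pull $Z$
back to the normalisation $\PP^1$ of $B_{\bar k}$. The resulting surface may be
non-normal, but it is an integral conic bundle. It lies in the projectivisation
of a split bundle of rank $3$, and the summand of largest degree cuts out a
curve that violates ampleness (Proposition~\ref{prop:line}).

It follows that some curve $\Gamma\subset Z$, of degree $m$ over $B$, has
$K_{Z/B}\cdot\Gamma\geq0$. Together with adjunction on $\Gamma$
(Lemma~\ref{lem:curve}), this gives
$$
m(2g-2)\leq K_Z\cdot\Gamma\leq m\Bigl(\frac2\varepsilon-2\Bigr),
$$
and $m$ cancels. Thus we need no estimate for $K_Z^2$ or for $m$, no
discriminants, differentials or torsors, and no case distinction on the generic
fibre.

The principle that a relative anticanonical divisor is not ample is due to
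Koll\'ar--Miyaoka--Mori for smooth fibrations \cite[Corollary~2.8]{KMM}. Ejiri
extended it to fibrations with $F$-pure geometric generic fibre \cite{Eji}, and
his work is applied to the base of a conic bundle in
\cite[Proposition~6.9]{BT}. These results do not cover wild conic bundles, whose
geometric fibres are double lines. The description of conic bundles over $\PP^1$
by a splitting type is classical; see \cite{HH} for a recent account.

\medskip
For completeness, Section~\ref{sec:bab} recalls how the boundedness statement of
\cite{BD} follows from Theorem~\ref{thm:main} and the known bounds on the volume
and the Cartier index.

\begin{headcor}\label{cor:bab}
For each rational $\varepsilon>0$, the geometrically integral $\varepsilon$-klt
del Pezzo surfaces in positive characteristic form a bounded family over
$\Spec\mathbb Z$.
\end{headcor}

\section{Preliminaries}

\subsection{Notation and conventions}

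We fix a field $k$ of characteristic $p>0$ with algebraic closure $\bar k$.
Varieties, and in particular curves and surfaces, are integral. Degrees,
intersection numbers and dimensions of cohomology groups are computed over the
ground field, and $q(V):=h^1(V,\cO_V)$ for a projective variety $V$. Projective
bundles parametrise quotients of rank one.

A variety $V$ is geometrically integral exactly when $K(V)\otimes_k\bar k$ is a
domain. This property therefore passes to every variety whose function field
embeds in $K(V)$ over $k$.

\subsection{Del Pezzo surfaces and conic bundles}

\begin{definition}
A \emph{del Pezzo surface} is a normal projective surface $X$ with
$H^0(X,\cO_X)=k$ on which $-K_X$ is $\mathbb Q$-Cartier and ample. It is
\emph{$\varepsilon$-lc} (resp.\ \emph{$\varepsilon$-klt}) if all exceptional
prime divisors over $X$ have log discrepancy $\geq\varepsilon$
(resp.\ $>\varepsilon$).
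\end{definition}

\begin{definition}
A \emph{conic bundle} is a flat proper morphism $W\to T$ of noetherian schemes
whose fibre over each $t\in T$ is isomorphic to the zero scheme of a nonzero
quadratic form in $\PP^2_{\kappa(t)}$.
\end{definition}

Apart from textbook facts, the proof of Theorem~\ref{thm:main} uses only the
following three results. All three are also inputs to \cite{BD}.

\begin{proposition}[{\cite[Lemma~2.5, Remark~2.6, Proposition~2.7]{TanDisc}}]
\label{prop:conic}
For a conic bundle $\pi:W\to T$ one has $\pi_*\cO_W=\cO_T$ and
$R^1\pi_*\cO_W=0$. The sheaf $\omega_{W/T}$ is invertible and commutes with base
change. The sheaf $E=\pi_*\omega_{W/T}^{-1}$ is locally free of rank $3$, and
$\omega_{W/T}^{-1}$ defines a closed immersion $W\hookrightarrow\PP_T(E)$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.1]{TanMMP}, \cite[Proposition~2.18]{BT}}]
\label{prop:mmp}
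Let $Y$ be a regular projective surface with $H^0(Y,\cO_Y)=k$ and $K_Y$ not
pseudo-effective. Then $Y$ is obtained by successive blow-ups of closed points
from a regular projective surface $Z$ such that either $-K_Z$ is ample, or there
is a conic bundle $\pi:Z\to B$ over a regular projective curve.
\end{proposition}

\begin{proposition}[{regular case of \cite[Theorem~1.2]{BM}}]\label{prop:regular}
A geometrically integral regular del Pezzo surface $Z$ has $q(Z)\leq1$.
\end{proposition}

We shall apply the Nakai--Moishezon criterion in the following form.

\begin{lemma}\label{lem:nakai}
Let $L=N+\Delta$ be a divisor on a regular projective surface, where $N$ is a
nef and big $\mathbb Q$-divisor and $\Delta$ is an effective
$\mathbb Q$-divisor. If $L$ is not ample, then $L\cdot\Gamma\leq0$ for some
curve $\Gamma$.
\end{lemma}

\begin{proof}
If $L$ is positive on all curves, then $L^2=N^2+N\cdot\Delta+L\cdot\Delta>0$,
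so $L$ is ample.
\end{proof}

\section{Passage to a Conic Bundle}\label{sec:reduction}

This section replaces $X$ by a regular model $Z$ and studies the curves on which
$-K_Z$ fails to be positive. The arguments are standard, and we give them in
full.

\subsection{Running the MMP}\label{subsec:mmp}

Take $X$ as in Theorem~\ref{thm:main}, with minimal resolution $f:Y\to X$, and
write $K_Y+\Delta_Y=f^*K_X$. By the negativity lemma, the $f$-exceptional
$\mathbb Q$-divisor $\Delta_Y$ is effective. Hence $-K_Y$ is big, and
Proposition~\ref{prop:mmp} provides a birational morphism $h:Y\to Z$. The
surface $Z$ is geometrically integral, since $K(Z)=K(X)$.

Put $\Delta:=h_*\Delta_Y$ and $N:=-h_*f^*K_X$. Birational pushforward on
surfaces preserves nefness and bigness, so
\begin{equation}\label{eq:decomposition}
-K_Z=N+\Delta,\qquad N\text{ nef and big},\qquad\Delta\geq0.
\end{equation}
For a curve $\Gamma\subset Z$, let $1-\alpha_\Gamma$ be its coefficient in
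$\Delta$. If this coefficient is nonzero, the strict transform of $\Gamma$ is
$f$-exceptional, and $\alpha_\Gamma$ is its log discrepancy over $X$. Therefore
\begin{equation}\label{eq:alpha}
\alpha_\Gamma=1\qquad\text{or}\qquad\varepsilon\leq\alpha_\Gamma<1.
\end{equation}
The Leray spectral sequence embeds $H^1(X,\cO_X)$ in $H^1(Y,\cO_Y)$, and blowing
up a closed point of a regular surface does not change $q$. Thus
\begin{equation}\label{eq:q}
q(X)\leq q(Y)=q(Z).
\end{equation}

\subsection{Curves of non-negative canonical degree}\label{subsec:curves}

Suppose in this subsection that $-K_Z$ is not ample. Then there is a conic
bundle $\pi:Z\to B$. The regular curve $B$ is geometrically integral because
$K(B)\subset K(Z)$. By Proposition~\ref{prop:conic} and Riemann--Roch,
\begin{equation}\label{eq:genus}
g:=q(B)=q(Z),\qquad\deg K_B=2g-2.
\end{equation}

The next lemma combines the usual bound on the self-intersection of a negative
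curve (see \cite{AM} and \cite[Claim~5.7]{BM}) with the comparison of degrees in
\cite[Corollary~3.4]{BD}.

\begin{lemma}\label{lem:curve}
Let $\Gamma\subset Z$ be a curve with $K_Z\cdot\Gamma\geq0$. Then $\Gamma$
dominates $B$, we have $H^1(\Gamma,\cO_\Gamma)=0$, and
$$
K_Z\cdot\Gamma\leq m\Bigl(\frac2{\alpha_\Gamma}-2\Bigr),
\qquad\text{where } m:=[K(\Gamma):K(B)].
$$
\end{lemma}

\begin{proof}
The curve $\Gamma$ dominates $B$ because $-K_Z$ is $\pi$-ample. By
\eqref{eq:decomposition} we have $N\cdot\Gamma+\Delta\cdot\Gamma\leq0$, so
either $\Delta\cdot\Gamma<0$ or $N\cdot\Gamma=0$. In both cases $\Gamma^2<0$:
in the first because $\Delta$ is effective, and in the second by the Hodge
index theorem.

Since $N$ is nef, adjunction gives
$$
0\geq(K_Z+\Delta)\cdot\Gamma
\geq\bigl(K_Z+(1-\alpha_\Gamma)\Gamma\bigr)\cdot\Gamma
=\deg\omega_\Gamma-\alpha_\Gamma\Gamma^2.
$$
Hence $\deg\omega_\Gamma<0$, and $H^1(\Gamma,\cO_\Gamma)=0$ by duality. It
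follows that $\deg\omega_\Gamma=-2d$, where $d:=h^0(\Gamma,\cO_\Gamma)$. The
displayed inequality now says $-\Gamma^2\leq2d/\alpha_\Gamma$, so
$$
K_Z\cdot\Gamma=-\Gamma^2-2d\leq d\Bigl(\frac2{\alpha_\Gamma}-2\Bigr).
$$
Finally, $K(B)\otimes_kH^0(\Gamma,\cO_\Gamma)$ is a field, because $B$ is
geometrically integral. It has degree $d$ over $K(B)$ and maps to $K(\Gamma)$,
so $d\leq m$. As $\alpha_\Gamma\leq1$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:rational}
The normalisation of $B_{\bar k}$ is $\PP^1_{\bar k}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:nakai}, applied to \eqref{eq:decomposition}, gives a curve
$\Gamma$ with $K_Z\cdot\Gamma\geq0$. Let $C$ be an irreducible component of
$\Gamma_{\bar k}$, with its reduced structure. Then $H^1(C,\cO_C)$ is a quotient
of $H^1(\Gamma,\cO_\Gamma)\otimes_k\bar k$, which vanishes by
Lemma~\ref{lem:curve}. So $C\simeq\PP^1_{\bar k}$. By the same lemma
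$C\to B_{\bar k}$ is finite, and L\"uroth's theorem applies.
\end{proof}

\section{Non-ampleness of the Relative Anticanonical Divisor}\label{sec:key}

We begin with conic bundles over the projective line, where the total space may
be non-normal and every closed fibre may be a double line. The statement needed
for $Z$ then follows by base change.

\subsection{Conic bundles over the projective line}

The first step below is the usual computation of the class of a conic bundle in
its anticanonical embedding; compare \cite[Proposition~4.1]{BD}.

\begin{proposition}\label{prop:line}
Let $\pi:W\to\PP^1_{\bar k}$ be a conic bundle with $W$ integral. Then
$\omega_{W/\PP^1}^{-1}$ is not ample.
\end{proposition}

\begin{proof}
Put $E:=\pi_*\omega_{W/\PP^1}^{-1}$ and $e:=\deg E$. By
Proposition~\ref{prop:conic}, $W$ is a prime divisor in the smooth threefold
$P:=\PP(E)$, and the tautological class $H$ restricts to
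$\omega_{W/\PP^1}^{-1}$. If $F$ denotes a fibre of $P\to\PP^1$, then
$$
H^3=e,\qquad H^2\cdot F=1,\qquad F^2=0,\qquad K_{P/\PP^1}\sim-3H+eF.
$$
The fibres of $W$ have degree $2$, so $W\sim2H-cF$ for an integer $c$.
Adjunction gives $-H|_W\sim(-H+(e-c)F)|_W$, which forces $c=e$. The equation of
$W$ is therefore a nonzero section of $\Sym^2E\otimes\cO(-e)$.

Split $E$ into line bundles, and let $\cO(a)$ be a summand of largest degree.
Then $\Sym^2E$ is a sum of line bundles of degree at most $2a$, so the existence
of this section implies
$$
e\leq2a.
$$
The summand $\cO(a)$ also defines a prime divisor
$S:=\PP(E/\cO(a))\sim H-aF$. The prime divisors $S$ and $W$ are distinct, since
they have degrees $1$ and $2$ on $F$. Hence $D:=S\cdot W$ is an effective
$1$-cycle on $W$, and it is nonzero because $F\cdot D=2$. But
$$
H\cdot D=H\cdot(H-aF)\cdot(2H-eF)=e-2a\leq0,
$$
so $H|_W$ is not ample.
\end{proof}

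\begin{remark}
Integrality cannot be dropped. For $E=\cO(1)^{\oplus2}\oplus\cO(2)$, the
divisor $W=2S$ has class $2H-4F$. It is a conic bundle on which
$\omega_{W/\PP^1}^{-1}=\cO_W(H)$ is ample.
\end{remark}

\subsection{Geometrically rational bases}

For a conic bundle $\pi:Z\to B$ from a regular projective surface to a regular
projective curve, $\omega_{Z/B}$ is the sheaf of the divisor
$K_{Z/B}:=K_Z-\pi^*K_B$.

\begin{corollary}\label{cor:not-ample}
Let $\pi:Z\to B$ be such a conic bundle. If $Z$ is geometrically integral and
the normalisation of $B_{\bar k}$ is $\PP^1_{\bar k}$, then $-K_{Z/B}$ is not
ample.
\end{corollary}

\begin{proof}
Consider the conic bundle
$$
W:=Z_{\bar k}\times_{B_{\bar k}}\PP^1_{\bar k}\longrightarrow\PP^1_{\bar k}.
$$
As the normalisation is birational, its generic fibre is that of
$Z_{\bar k}\to B_{\bar k}$, which is integral. By flatness, every associated
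point of $W$ lies in the generic fibre. So $W$ is integral.

The morphism $W\to Z_{\bar k}$ is finite, and $\omega_{W/\PP^1}$ is the pullback
of $\omega_{Z/B}$. If $-K_{Z/B}$ were ample, $\omega_{W/\PP^1}^{-1}$ would be
ample too, contrary to Proposition~\ref{prop:line}.
\end{proof}

\section{Proof of the Irregularity Bound}\label{sec:proof}

Corollary~\ref{cor:not-ample} produces a curve whose canonical degree is large
in terms of $g$. Lemma~\ref{lem:curve} then forces its log discrepancy to be
small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $q(X)\geq2$. Let $Z$ be as in Subsection~\ref{subsec:mmp}. Then
$q(Z)\geq2$ by \eqref{eq:q}, so $-K_Z$ is not ample by
Proposition~\ref{prop:regular}. We are thus in the setting of
Subsection~\ref{subsec:curves}, with $g=q(Z)\geq2$.

By Corollaries~\ref{cor:rational} and~\ref{cor:not-ample}, the divisor
$$
-K_{Z/B}=(N+\pi^*K_B)+\Delta
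$$
is not ample. Since $\deg K_B>0$ by \eqref{eq:genus}, the divisor $N+\pi^*K_B$
is nef and big. Lemma~\ref{lem:nakai} therefore gives a curve $\Gamma$ with
$K_Z\cdot\Gamma\geq\pi^*K_B\cdot\Gamma\geq0$. By Lemma~\ref{lem:curve},
$\Gamma$ dominates $B$, with some degree $m\geq1$, and
$$
m(2g-2)=\pi^*K_B\cdot\Gamma\leq K_Z\cdot\Gamma
\leq m\Bigl(\frac2{\alpha_\Gamma}-2\Bigr).
$$
Hence $g\leq1/\alpha_\Gamma$. In particular $\alpha_\Gamma\neq1$, so
$\alpha_\Gamma\geq\varepsilon$ by \eqref{eq:alpha}. We conclude that
$q(X)\leq g\leq1/\varepsilon$.
\end{proof}

The following example is not used elsewhere. It is modelled on Tanaka's
$\PP^1$-bundles of del Pezzo type over curves of genus one
\cite[Theorem~1.4]{TanPath}.

\begin{example*}
For every $g\geq1$ there is a geometrically integral $\frac1{2g}$-lc del Pezzo
surface $X$ over $k=\mathbb F_2(t)$ with $q(X)=g$.

Let $B$ be the double cover of $\PP^1_k$ with charts
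$$
y^2=x^{2g+1}+tx,\qquad v^2=u+tu^{2g+1},
\qquad\text{where } u=1/x,\quad v=y/x^{g+1}.
$$
Its structure sheaf pushes forward to $\cO\oplus\cO(-g-1)$, so $q(B)=g$. It is
smooth at $x=0$ and at $u=0$. Elsewhere we can solve for $t$, which exhibits the
coordinate ring as a localisation of $\mathbb F_2[x^{\pm1},y]$. So $B$ is
regular. Over $k'=k(\sqrt t)$ the first equation reads
$y^2=x(x^g+\sqrt t)^2$. Thus $B$ is geometrically integral and
$K(B)\otimes_kk'=k'(\sqrt x)$, which gives a morphism
$\phi:\Gamma=\PP^1_{k'}\to B$ of degree $2$.

The surjection $\phi^*\phi_*\cO_\Gamma\to\cO_\Gamma$ embeds $\Gamma$ as a
bisection of the $\PP^1$-bundle $Z=\PP_B(\phi_*\cO_\Gamma)$. Let $F$ be the
numerical class of a fibre, scaled so that $K_Z\cdot F=-2$. From
$\Gamma\cdot F=2$ and $(K_Z+\Gamma)\cdot\Gamma=-4$ we get
$K_Z\equiv-\Gamma-2F$. Since $K_Z^2=8-8g$, this yields $\Gamma^2=-8g$.

So $\Gamma$ spans a $(K_Z+\Gamma)$-negative extremal ray. By \cite{TanMMP} it is
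contracted by a morphism $f:Z\to X$ onto a $\mathbb Q$-factorial projective
surface of Picard number one. Intersecting with $\Gamma$, we find
$$
f^*K_X=K_Z+\Bigl(1-\frac1{2g}\Bigr)\Gamma\equiv-\frac1{2g}\Gamma-2F.
$$
Hence $-K_X$ is ample, and $X$ is $\frac1{2g}$-lc because $Z$ and $\Gamma$ are
regular. Klt surface singularities are rational \cite[Proposition~2.6]{BM}, so
$q(X)=q(Z)=g$.
\end{example*}

\section{Application to BAB}\label{sec:bab}

The passage from Theorem~\ref{thm:main} to boundedness is that of \cite{BM,BD},
and nothing in this section is new. It uses three further results, none of which
enters the proof of Theorem~\ref{thm:main}. In the first two, $X$ is any
geometrically integral $\varepsilon$-klt del Pezzo surface.

\begin{enumerate}
\item[(a)] The volume $K_X^2$ is bounded in terms of $\varepsilon$
\cite[Theorem~5.6]{BM}.
\item[(b)] There is an integer $n=n(\varepsilon)>0$ such that $nK_X$ is Cartier
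\cite[Lemma~5.9, Proposition~5.11]{BM}. A gap in the proof of the latter
proposition is identified and repaired in
\cite[Proposition~4.1, Remark~4.2]{BTW}; see \cite[Remark~1.4]{BTW} for the
geometrically integral case.
\item[(c)] Over algebraically closed fields of a given characteristic, integral
projective surfaces with an ample line bundle $L$ of given Hilbert polynomial
are bounded. In particular, a fixed power of $L$ is very ample and has a bounded
number of independent sections \cite[Theorem~2.1.2]{Kol}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:bab}]
The characteristics $p>5$ are covered by \cite[Theorem~1.3]{BM}, so let
$p\leq5$. Put $L:=\cO_X(-nK_X)$, with $n$ as in (b). As $-K_X$ is ample, duality
gives $H^2(X,\cO_X)=0$, and Riemann--Roch reads
$$
\chi(X,L^{\otimes s})=1-q(X)+\frac{ns(ns+1)}2K_X^2.
$$
The positive integer $n^2K_X^2$ is bounded by (a), and $q(X)$ is bounded by
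Theorem~\ref{thm:main}. So only finitely many Hilbert polynomials occur.

Now apply (c) to $(X_{\bar k},L_{\bar k})$. Very ampleness and the number of
independent sections can be checked over $\bar k$, so a fixed power of $L$
embeds $X$ in $\PP^M_k$, with $M$ depending only on $\varepsilon$. Every $X$ is
therefore a $k$-point of one of finitely many Hilbert schemes of
$\PP^M_{\mathbb Z}$.
\end{proof}

\begin{thebibliography}{BTW26}

\bibitem[Ale94]{Ale}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces},
Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[AM04]{AM}
V.~Alexeev and S.~Mori, \emph{Bounding singular surfaces of general type},
in: Algebra, Arithmetic and Geometry with Applications, Springer, 2004, 143--174.

\bibitem[BM24]{BM}
F.~Bernasconi and G.~Martin, \emph{Bounding geometrically integral del Pezzo
surfaces}, Forum Math. Sigma \textbf{12} (2024); arXiv:2306.07000.

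\bibitem[BT22]{BT}
F.~Bernasconi and H.~Tanaka, \emph{On del Pezzo fibrations in positive
characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022), 197--239.

\bibitem[BD26]{BD}
S.~Bhutani and S.~Das, \emph{Boundedness of geometrically integral
$\varepsilon$-klt del Pezzo surfaces}, arXiv:2609.24968.

\bibitem[BTW26]{BTW}
S.~Bhutani, H.~Tanaka and J.~Waldron, \emph{Boundedness of $\varepsilon$-klt
del Pezzo surfaces over imperfect fields}, arXiv:2612.23399.

\bibitem[Bir21]{Bir}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano
varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Eji19]{Eji}
S.~Ejiri, \emph{Positivity of anticanonical divisors and $F$-purity of fibers},
Algebra Number Theory \textbf{13} (2019), 2057--2080.

\bibitem[HH26]{HH}
B.~Hassett and A.~Hernandez, \emph{Moduli of conic surfaces over the line},
arXiv:2607.16006.

\bibitem[Kol85]{Kol}
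J.~Koll\'ar, \emph{Toward moduli of singular varieties},
Compositio Math. \textbf{56} (1985), 369--398.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and
boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992),
765--779.

\bibitem[Mad16]{Mad}
Z.~Maddock, \emph{Regular del Pezzo surfaces with irregularity},
J. Algebraic Geom. \textbf{25} (2016), 401--429.

\bibitem[Sch07]{Sch}
S.~Schr\"oer, \emph{Weak del Pezzo surfaces with irregularity},
Tohoku Math. J. \textbf{59} (2007), 293--322.

\bibitem[Tan18]{TanMMP}
H.~Tanaka, \emph{Minimal model program for excellent surfaces},
Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem[Tan20]{TanPath}
H.~Tanaka, \emph{Pathologies on Mori fibre spaces in positive characteristic},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020); arXiv:1609.00574.

\bibitem[Tan24]{TanDisc}
H.~Tanaka, \emph{Discriminant divisors for conic bundles},
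Q. J. Math. \textbf{75} (2024); arXiv:2308.08119.

\end{thebibliography}

\end{document}
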